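\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\zz}{{\mathbb Z}_2}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\bo}{\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Newman--Pavelka bound and the threshold for spheres]
{The Newman--Pavelka bound for spheres and manifolds, and the threshold
for unavoidable spheres in random $d$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ex(n,X)$ be the largest number of $d$-simplices in a complex on $n$
vertices with no subcomplex homeomorphic to $X$, and let
$\lambda=(d+1)/(2^{d+1}-2)$. Newman and Pavelka showed that
$\ex(n,S^d)=\Omega(n^{d+1-\lambda})$ if Gromov's question on the number of
triangulated spheres has a positive answer. We prove this bound
unconditionally, for every $d\ge3$ and every closed connected $d$-manifold in
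place of $S^d$. We also show that $n^{-\lambda}$ is the threshold at which
every positive fraction of the random $d$-complex contains a $d$-sphere.
\end{abstract}

\maketitle

\section{Tur\'an numbers of triangulated spheres}

For a $d$-dimensional space $X$, let $\ex(n,X)$ denote the maximal number of
$d$-simplices in a simplicial complex on $n$ vertices which has no subcomplex
homeomorphic to $X$. The study of this function began in 1973 with the
following result.

\begin{thm}[Brown, Erd\H{o}s, S\'os, \cite{BES}]
We have $\ex(n,S^2)=\Theta(n^{5/2})$.
\end{thm}

The same order is now known for all closed surfaces \cite{KPTZ,Sa}. The
problem in higher dimensions goes back to Linial. Long, Narayanan and Yap
\cite{LNY} single out the case of spheres, and record that the exponent of
$\ex(n,S^3)$ lies between $11/3$ and $15/4$. The closest work to ours is due
to Newman and Pavelka.

\begin{thm}[Newman, Pavelka, \cite{NP}]\label{thm:NP}
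Let $d\ge3$ and $\lambda=(d+1)/(2^{d+1}-2)$.
\begin{enumerate}
\item We have $\ex(n,S^d)=O(n^{d+1-1/2^{d-1}})$.
\item If, for some constant $C$ and all $f$, there are at most $C^f$
combinatorial types of $d$-spheres with $f$ facets, then
$\ex(n,S^d)=\Omega(n^{d+1-\lambda})$.
\end{enumerate}
\end{thm}

Whether the hypothesis in (2) holds is a well-known question popularized by
Gromov \cite{Gr}; see \cite{CP} for superexponential upper bounds and
\cite{DP} for recent work. Without it, \cite{NP} gives the lower bound only
when the forbidden spheres come from a class known to have exponential size,
such as the 2-LC spheres. Newman and Pavelka conjecture that the exponent in
(2) is the true one.

In this paper we remove the hypothesis, with no loss in the bound, and extend
the result to all closed manifolds. We also prove the matching statement
among subcomplexes of a random complex. The conjectured upper bound for
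arbitrary complexes is not proved here, and we do not answer Gromov's
question.

Our method comes from Kozlov's proof that $1/n$ is the threshold for the top
homology of a random complex \cite[Lemma 3.1]{Ko}. He builds a cycle one
simplex at a time across the rim of the part already built. He separates the
steps with about $n$ possible outcomes from the steps which are pinned down by
a second face of the rim, and so have few outcomes. We expose a sphere in this
way twice, in opposite directions, so that each facet is pinned down in one of
the two exposures. The passage from counting to a Tur\'an bound is Linial's
deletion argument, in the partite form of \cite{NP}. Counting colored
manifolds by induction on the number of colors appears, with a different
induction step, in Chapuy and Perarnau \cite{CP}.

\section{Notation and statement of the main results}

Throughout, $d$ is fixed, $k=d+1$, and
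\[\lambda=\lambda_k=\frac{k}{2^k-2}.\]
The letter $C$ denotes constants which depend only on $k$ and may change from
line to line. Chains have coefficients in $\zz$, so a set of simplices is also
a chain.

A pure $(k-1)$-dimensional complex is a \emph{homology sphere} if the link of
each face $\tau$, including the empty face, has the $\zz$-homology of
$S^{k-1-|\tau|}$. We use the following standard facts. Triangulated spheres
are homology spheres, and so are links in homology spheres. In a homology
sphere of positive dimension every ridge (face of codimension one) lies in
exactly two facets, and the dual graph is connected. Hence the sum of all
facets is its only nonzero top cycle. Homology spheres of dimension one and
two are polygons and triangulated $2$-spheres.

Let $Y_{n,p,d}$ be the Linial--Meshulam complex. It has $n$ vertices and the
full $(d-1)$-skeleton, and it contains each $d$-simplex independently with
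probability $p$. For a complex $Y$, let $\ex(Y,X)$ be the maximal number of
$d$-simplices in a subcomplex of $Y$ containing no homeomorphic copy of $X$.
We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

\begin{thm}\label{thm:turan}
For every $d\ge3$ we have
\[\ex(n,S^d)=\Omega\bigl(n^{\,d+1-(d+1)/(2^{d+1}-2)}\bigr).\]
\end{thm}

For $d=3$ the exponent is $26/7$. Theorem~\ref{thm:turan} is the case $w=c$ of
the first part of the next theorem. The second part shows that subcomplexes of
constant relative density in $Y_{n,p,d}$ cannot give a better bound.

\begin{thm}\label{thm:main}
For every $d\ge2$ there is $c>0$ with the following property. Let
$p=w(n)\,n^{-\lambda}\le1$, and assume that $pn^{k}\to\infty$.
\begin{enumerate}
\item If $w(n)\le c$, then a.a.s.\
$\ex(Y_{n,p,d},S^d)\ge\bigl(k!/k^k-o(1)\bigr)\,p\binom nk$.
\item If $w(n)\to\infty$, then a.a.s.\
$\ex(Y_{n,p,d},S^d)=o\bigl(p\binom nk\bigr)$.
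\end{enumerate}
\end{thm}

Manifolds other than spheres are treated in Section~\ref{sect:5}.

We need some notation for colored complexes. Let $K_{k,n}$ be the complete
$k$-partite complex with color classes $V_1,\dots,V_k$ of size $n$. Let
$s_k(n,f)$ be the number of $(k-1)$-dimensional homology spheres in $K_{k,n}$
with $f$ facets.

Let $M$ be such a sphere. For a facet $F$ and a color $j$, the \emph{$j$-flip}
of $F$ is the other facet of $M$ which contains all vertices of $F$ of colors
different from $j$. We write $F^*$ for the $1$-flip.

Let $U$ be the set of vertices of $M$ of color $1$. For $u\in U$, let $L_u$ be
the link of $u$, let $f_u$ be its number of facets, and let $\Gamma_u$ be its
dual graph. We identify the facets of $L_u$ with the facets of $M$ containing
$u$. Thus $\sum_uf_u=f$.

A \emph{hinge} is a face $g$ of $M$ with $k-2$ vertices, none of color $1$.
Its degree $\deg g$ is the number of facets of $M$ containing it. Two facets
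adjacent in $\Gamma_u$ meet in $u\cup g$ for a hinge $g$. We call $g$ the
hinge of this edge of $\Gamma_u$, and $\deg g$ its \emph{weight}.

Given a linear order on $U$, a facet $F\ni u$ is \emph{forced} if the vertex
of color $1$ in $F^*$ precedes $u$, and \emph{free} otherwise. Reversing the
order interchanges these two \emph{types}. The first and last vertices of $U$
are its \emph{ends}, and the others are \emph{inner}.

\begin{lm}\label{lm:order}
Let $k\ge3$. The set $U$ can be ordered so that every inner vertex lies in
facets of both types.
\end{lm}

\begin{proof}
Join $u,u'\in U$ if $u\in F$ and $u'\in F^*$ for some facet $F$. The resulting
graph has at least two vertices. It is connected, because the dual graph of
$M$ is.

Delete a vertex $u$, take a component of what remains, and let $R$ be the set
of facets whose vertex of color $1$ lies in that component. Then $\bo R$ is a
nonzero cycle consisting of facets of $L_u$, so it consists of all of them.
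Thus $u$ has no neighbor in another component, and $u$ is not a cut vertex.

By the $st$-numbering theorem of Lempel, Even and Cederbaum \cite{LEC}, a
connected graph with no cut vertex has an order in which every vertex but the
first and the last has both an earlier and a later neighbor.
\end{proof}

\section{Proof of the first part of Theorem~\ref{thm:main}}

Everything rests on the following count.

\begin{lm}\label{lm:count}
For every $k\ge3$ there is a constant $C_k$ such that, for all $n$ and $f$,
\begin{equation}\label{eq:count}
s_k(n,f)\le C_k^{\,f}\,n^{k+\lambda_k(f-2)}.
\end{equation}
\end{lm}

The exponent of $n$ is best possible, since a connected sum of boundaries of
cross-polytopes with $f$ facets has exactly $k+\lambda_k(f-2)$ vertices. By the
lower bound theorem of Goff, Klee and Novik \cite{GKN}, no sphere in $K_{k,n}$
has more. Newman and Pavelka combine that theorem with their hypothesis to
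obtain \eqref{eq:count}. Our proof uses neither.

We argue by induction on $k$. A $2$-sphere with $f$ facets has $f/2+2$
vertices, and by Tutte \cite{Tu} there are at most $C^f$ combinatorial types
of them. This gives the case $k=3$. From now on $k\ge4$, we assume
\eqref{eq:count} for $k-1$, and we put $\mu=\lambda_{k-1}\le1/2$.

A forced facet will be exposed at a cost equal to the degree of a hinge. Our
first task is to show that the hinges can be chosen so that the total cost is
exponential.

\begin{lm}\label{lm:trees}
Order $U$ as in Lemma~\ref{lm:order}. For each $u\in U$ let $T_u$ be a
spanning tree of $\Gamma_u$ of minimum weight. For each inner $u$ let $r_u$ be
an edge of $T_u$ joining facets of different types. Then the product of the
weights of all edges of all the trees $T_u$, other than the edges $r_u$, is at
most $e^{4kf}$.
\end{lm}

\begin{proof}
Fix a real $\ell\ge1$, and let $\Lambda=\Lambda_\ell$ be the set of hinges of
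degree at least $\ell$. Call an edge of $\Gamma_u$ \emph{heavy} if its hinge
is in $\Lambda$. Let $x_u$ be the number of heavy edges of $T_u$ other than
$r_u$. We shall show that
\begin{equation}\label{eq:heavy}
\sum_u x_u\le4|\Lambda|.
\end{equation}

The \emph{pieces} of $u$ are the components of $\Gamma_u$ after its heavy
edges are deleted. Let $t_u$ be their number, and put $t=\sum_u(t_u-1)$. By
minimality, $T_u$ has exactly $t_u-1$ heavy edges, and its other edges form
spanning trees of the pieces. The \emph{regions} are the components of the
dual graph of $M$ after all heavy edges are deleted. Thus a region is a union
of pieces, and it is closed under $F\mapsto F^*$. Let $\rho$ be the number of
regions. We claim that
\begin{equation}\label{eq:regions}
\rho-1\ge t-|\Lambda|.
\end{equation}

The boundaries, taken in $L_u$, of unions of pieces of $u$ form a space $Z_u$
of dimension $t_u-1$. Its elements are cycles supported on $\Lambda$. Hence
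the tuples $(z_u)\in\bigoplus_uZ_u$ with $\sum_uz_u=0$ form a space of
dimension at least $t-|\Lambda|$. To such a tuple assign the chain
$\sum_uu*z_u$. This assignment is linear and injective. The chain is a cycle,
because $\bo(u*z_u)=z_u$. Since $H_{k-2}(M;\zz)=0$, it bounds a set of facets.
That set is a union of regions, since its boundary contains only ridges
$u\cup g$ with $g\in\Lambda$. The boundaries of unions of regions form a space
of dimension $\rho-1$, and \eqref{eq:regions} follows.

Call a piece \emph{pure} if all its facets have the same type, and let $\pi_u$
be the number of pure pieces of $u$. In any region, a piece belonging to the
earliest vertex of $U$ that occurs there is entirely free. A piece belonging
to the latest one is entirely forced. So $\sum_u\pi_u\ge2\rho$. Put
$\delta_u=2(t_u-1)-\pi_u$. Then $\delta_u\ge t_u-2$, and \eqref{eq:regions}
gives
\[\sum_u\delta_u\le2|\Lambda|-2.\]

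We check that $x_u\le2\delta_u$ for inner $u$.
\begin{itemize}
\item If $t_u=1$, the only piece is not pure, so $\delta_u=x_u=0$.
\item If $t_u\ge2$ and $\delta_u=0$, then $u$ has exactly two pieces, one free
and one forced. The heavy edge of $T_u$ is then its only edge joining
different types. This edge is $r_u$, so $x_u=0$.
\item Otherwise $\delta_u\ge1$, and $x_u\le t_u-1\le\delta_u+1\le2\delta_u$.
\end{itemize}
For each of the two ends we have $0\le x_u=t_u-1\le\delta_u+1$, and so
$x_u\le2(\delta_u+1)$. Summing over $u$ proves \eqref{eq:heavy}.

Finally, integrate \eqref{eq:heavy} against $d\ell/\ell$ over $[1,\infty)$.
The logarithm of the product in the lemma is at most
\[4\sum_g\log\deg g\le4\sum_g\deg g=4(k-1)f.\qedhere\]
\end{proof}

Let $s(n,f,m)$ be the number of spheres counted by $s_k(n,f)$ for which
$|U|=m$, and put
\[E(f,m)=k-1+\frac{\mu f}{2}+(1-\mu)m.\]

\begin{lm}\label{lm:expose}
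We have
\begin{enumerate}
\item $s(n,f,m)\le C^fn^{E(f,m)+m/2}$ for all $n$, $f$ and $m$;
\item $s(n,f,m)\le C^fn^{E(f,m)}$ whenever $f\le2^{k+1}n$.
\end{enumerate}
\end{lm}

\begin{proof}
We describe a random procedure, depending only on $k$, $n$ and $f$, which
outputs a set of facets. For each sphere $M$ we exhibit two runs with output
$M$, and bound the product of their probabilities from below. Fix $M$, an
order on $U$, trees $T_u$ and edges $r_u$ as in Lemma~\ref{lm:trees}. The two
runs will correspond to this order and to its reverse. We call these the two
\emph{directions}.

\smallskip\noindent{\bf Step 1. Enumerating a link.}
For each $u$ we choose an \emph{opening} $F_1,\dots,F_q$ of facets containing
$u$. It is the same in both directions. Let $\nu_u$ be the number of vertices
other than $u$ in the opening.
\begin{enumerate}
\item[(O1)] If $u$ is an end, the opening is a single facet. Here
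$\nu_u=k-1$.
\item[(O2)] If $u$ is inner and we are proving (1), the opening consists of
the two facets joined by $r_u$. Here $\nu_u=k$.
\item[(O3)] If $u$ is inner and we are proving (2), write the hinge of $r_u$
as $h\cup z_0$, where $z_0$ is a vertex. The link of $u\cup h$ is a polygon
$z_0,z_1,\dots,z_q=z_0$, and we put $F_i=u\cup h\cup\{z_{i-1},z_i\}$. Here
$\nu_u=k-3+q$. The edge $r_u$ joins $F_q$ to $F_1$, so these have different
types. Hence we may fix $0<a<q$ such that $F_a$ and $F_{a+1}$ have different
types as well.
\end{enumerate}

Extend the opening to an enumeration $F_1,\dots,F_{f_u}$ of all facets
containing $u$, as follows. For $i=1,2,\dots$ in turn, append the neighbors of
$F_i$ in $T_u$ which are not yet listed, ordered by the color of the flip.
Call $F_i$ their \emph{parent}. The edges joining facets outside the opening
to their parents are distinct edges of $T_u$, and none of them is $r_u$.

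Every $F_i$ with $i\ge2$ is now a specified flip of a specified earlier term.
(Inside the opening, use $F_{i-1}$.) Call this specification the \emph{shape}
of $u$. It is determined by $q$, the colors of the flips in the opening, and,
for each $i$, the set of colors of the flips leading from $F_i$ to its
children. So at most $C^{f_u}$ shapes occur for a given $f_u$.

Consider all sequences of length $f_u$ which enumerate the facets of a
$(k-2)$-dimensional homology sphere on the classes $V_2,\dots,V_k$, and which
follow the shape of $u$. Such a sequence is determined by the sphere and the
first term, so there are at most $f_u\,s_{k-1}(n,f_u)$ of them. Let
$W(F_1,\dots,F_i)$ be the number of these sequences beginning with
$F_1\setminus u,\dots,F_i\setminus u$.

The set of sequences is invariant under permutations of each color class.
Since $n(n-1)\cdots(n-j+1)\ge(n/e)^j$ for $j\le n$, the orbit of the opening
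has at least $(n/e)^{\nu_u}$ elements. The induction hypothesis therefore
gives
\begin{equation}\label{eq:W}
W(F_1,\dots,F_q)\le C^{f_u}\,n^{k-1+\mu(f_u-2)-\nu_u}.
\end{equation}
Also $W(F_1,\dots,F_{f_u})=1$.

\smallskip\noindent{\bf Step 2. The order of exposure.}
Fix a direction. The \emph{list} of $u$ consists of the opening, rearranged as
follows, and then of $F_{q+1},\dots,F_{f_u}$.

In case (O2) the forced facet comes first, and it is the parent of the free
one.

In case (O3), call the forced one of $F_1,F_q$ the \emph{root}, and the free
one of $F_a,F_{a+1}$ the \emph{closing} facet. List the root first and the
closing facet last. Arrange the others by a fixed rule, so that both of the
\emph{arcs}
\[F_1,F_2,\dots,F_a\qquad\text{and}\qquad F_q,F_{q-1},\dots,F_{a+1}\]
appear in the order shown. The parent of a facet is its predecessor in its
arc. The parent of the free one of $F_1,F_q$ is the root.

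The first facet in every list is forced, except in the list of the first
vertex of $U$. The \emph{plan} of $u$ consists of its shape, the kind of
opening, the numbers $q$ and $a$ where applicable, and the types of
$F_1,\dots,F_{f_u}$. The plan determines the order of the list, the parents,
and the colors of the flips. There are at most $C^{f_u}$ plans for a given
$f_u$. To \emph{draw a plan} means to choose the value $f_u$ with probability
$2^{-f_u}$, and then to choose uniformly a plan with this value.

\smallskip\noindent{\bf Step 3. The procedure.}
The procedure exposes facets one at a time. For each vertex of color $1$ met
so far, it keeps a plan and the exposed part of the list. It starts by
exposing a uniformly random facet of $K_{k,n}$, and by drawing a plan for the
vertex of color $1$ in that facet.

Whenever a facet $G$ is exposed, two fair coins decide whether to put a
\emph{successor request} and a \emph{crossing request} for $G$ into a queue.
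Requests are served in order of arrival, and each exposes one facet $F$.

For a successor request, $F$ is the facet following $G$ in its list, say the
list of $u$. The plan gives the type of $F$, its parent, and the color $j$ of
the flip. Hence $F=u\cup g\cup z$, where the hinge $g$ is known and $z\in V_j$
is to be chosen. We use the following rules.
\begin{enumerate}
\item[(a)] If $F$ is forced, choose uniformly an exposed facet containing $g$,
and let $z$ be its vertex of color $j$.
\item[(b)] If $F$ is a closing facet, it is determined by its two neighbors in
the polygon.
\item[(c)] If $F$ is any other free facet of an opening, toss a fair coin.
According to the outcome, choose $z$ uniformly in $V_j$, or let $z$ be the
vertex of color $j$ in a uniformly random exposed facet.
\item[(d)] If $F=F_i$ is free and $i>q$, choose it with probability
$W(F_1,\dots,F_i)/W(F_1,\dots,F_{i-1})$.
\end{enumerate}

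For a crossing request, $F$ is obtained from $G$ by replacing its vertex of
color $1$ with a vertex $u$. To select $u$, choose a color $j$ uniformly.
\begin{enumerate}
\item[(e)] If $j=1$, choose $u$ uniformly in $V_1$, draw a plan for it, and
make $F$ the first facet of its list.
\item[(f)] If $j\ne1$, let $g$ be $G$ without its vertices of colors $1$ and
$j$. Choose uniformly an exposed facet containing $g$, let $u$ be its vertex
of color $1$, and make $F$ the next facet in the list of $u$.
\end{enumerate}

When the queue is empty, the procedure outputs the exposed facets. It fails if
an instruction cannot be carried out, or if more than $f$ facets are exposed.

\smallskip\noindent{\bf Step 4. The run associated with a direction.}
The \emph{prerequisites} of a facet $F$ of $M$ are its predecessor in its
list, if there is one, and $F^*$, if $F$ is forced. Order the facets first by
their vertex in $U$, and then by position in the list. Prerequisites come
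earlier in this order, and only the very first facet has none.

Consider the run which starts with that facet, always draws the correct plans,
and always exposes the correct facets. It files a request for $F$ exactly when
the last prerequisite of $F$ has just been exposed. This is a successor
request if that prerequisite is the predecessor of $F$, and a crossing request
if it is $F^*$. By induction along the above order, the run exposes every
facet of $M$ exactly once.

Let $F=u\cup g\cup z$ be forced and not first in its list, where $g$ is the
hinge it shares with its parent. When the request for $F$ is served, two
relevant facets are already exposed: $F^*$, which contains $g\cup z$, and the
parent, which contains $g\cup u$. At most $\deg g$ exposed facets contain $g$.
So rule (a), or rule (f) with the correct $j$, yields $F$ with probability at
least $1/\deg g$.

\smallskip\noindent{\bf Step 5. The product of the two probabilities.}
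The coins for requests, the choices of $j$ and the plans contribute a factor
of at least $C^{-f}$. We divide the remaining factors into three groups.

\emph{First facets of lists.} In each run the initial facet contributes
$n^{-k}$, and each of the other $m-1$ first facets contributes $n^{-1}$. The
two runs together give
\begin{equation}\label{eq:g1}
n^{-2(m+k-1)}.
\end{equation}

\emph{Facets outside the openings.} Each of these is forced in one run and
free in the other. By Step~4 and Lemma~\ref{lm:trees}, their forced
appearances contribute at least $e^{-4kf}$. For each $u$, the ratios in rule
(d) from the two runs together telescope to $1/W(F_1,\dots,F_q)$. By
\eqref{eq:W}, this group contributes at least
\begin{equation}\label{eq:g2}
C^{-f}\prod_u n^{-\mu(f_u-2)+(\nu_u-k+1)}.
\end{equation}

\emph{The other facets of the openings.} There are none in case (O1), where
$\nu_u-k+1=0$. In case (O2), where $\nu_u-k+1=1$, there is one in each run,
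and rule (c) finds it with probability at least $1/(2n)$. So in the proof of
(1) this group contributes at least
\begin{equation}\label{eq:g3}
C^{-f}n^{-m}\prod_un^{-(\nu_u-k+1)}.
\end{equation}

Now consider case (O3), where $\nu_u-k+1=q-2$. Each of the $q-2$ polygon
vertices $z\ne z_0,z_a$ lies in two consecutive facets of one arc. Call the
earlier one $X(z)$ and the later one $Y(z)$. In either run:
\begin{itemize}
\item a free facet of the opening, other than the closing one, is $X(z)$ for a
unique $z$, and $z$ is the vertex which rule (c) has to choose;
\item a forced facet of the opening, other than the root, is $Y(z)$ for a
unique $z$, and it shares the hinge $h\cup z$ with its parent.
\end{itemize}
Each $X(z)$ is free in exactly one run, and each $Y(z)$ is forced in exactly
one run. Thus each pair $(u,z)$ accounts for one choice of $z$ by rule (c),
and for one factor of at least $1/\deg(h\cup z)\ge1/D_z$. Here $D_z$ is the
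number of facets of $M$ containing $z$.

When rule (c) has to choose a given vertex $z$ for the $i$th time in a run,
$z$ lies in at least $i-1$ exposed facets. Since $f\le2^{k+1}n$, the choice
succeeds with probability at least
\[\frac1{2n}+\frac{i-1}{2f}\ge\frac{i}{2^{k+2}n}.\]
Suppose $z$ is chosen $b$ times in a run. These choices, together with the $b$
factors $1/D_z$ paired with them, contribute at least
\[(2^{k+2}n)^{-b}\,\frac{b!}{D_z^{\,b}}\ge(2^{k+2}n)^{-b}e^{-D_z}.\]
We have $\sum_zD_z\le kf$. So in the proof of (2) the third group contributes
at least
\begin{equation}\label{eq:g4}
C^{-f}\prod_un^{-(\nu_u-k+1)}.
\end{equation}

Multiply \eqref{eq:g1} and \eqref{eq:g2} by \eqref{eq:g3} or \eqref{eq:g4},
and note that
\[2(m+k-1)+\mu\sum_u(f_u-2)=2E(f,m).\]
The product of the probabilities of the two runs is at least
$C^{-f}n^{-2E(f,m)-m}$ for (1), and at least $C^{-f}n^{-2E(f,m)}$ for (2). The
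procedure outputs $M$ with probability at least the square root of this
product. These events are disjoint for distinct $M$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:count}]
At the cost of a factor $k$, we count only spheres $M$ whose smallest color
class is that of color $1$. Let $m$ be its size, and put
$m_0=1+(f-2)/(2^k-2)$. From $\mu(2^{k-1}-2)=k-1$ we obtain
\begin{equation}\label{eq:fixed}
E(f,m_0)=km_0=k+\lambda_k(f-2).
\end{equation}

Fix $M$ and let $N\to\infty$. There are $\Omega(N^{km})$ color-preserving
copies of $M$ in $K_{k,N}$, so Lemma~\ref{lm:expose}(2) gives $km\le E(f,m)$.
The difference $km-E(f,m)$ is strictly increasing in $m$ and vanishes at
$m_0$. Hence $m\le m_0$.

If $f\le2^{k+1}n$, we apply Lemma~\ref{lm:expose}(2) and use
$E(f,m)\le E(f,m_0)$. If $f>2^{k+1}n$, then $2m\le2n<f/2^k\le m_0$. Since
$1-\mu\ge1/2$, we get
\[E(f,m)+m/2\le E(f,2m)\le E(f,m_0),\]
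and we apply Lemma~\ref{lm:expose}(1). In both cases
$s(n,f,m)\le C^fn^{E(f,m_0)}$. Summing over the at most $f$ values of $m$ and
using \eqref{eq:fixed} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take $c=1/(2C_k)$. Fix $k$ disjoint sets of $\lfloor n/k\rfloor$ vertices. Let
$H$ be generated by the $d$-simplices of $Y_{n,p,d}$ which meet all these
sets. A.a.s.\ $H$ has $(k!/k^k+o(1))\,p\binom nk$ facets. By
Lemma~\ref{lm:count}, the expected number of $d$-spheres in $H$ is at most
\[\sum_{f\ge2}C_k^fn^{k+\lambda(f-2)}p^f
=C_k^2\,n^kp^2\sum_{f\ge2}(C_kw)^{f-2}\le2C_k^2\,n^kp^2.\]
This is $o(pn^k)$. By Markov's inequality, a.a.s.\ we can destroy all these
spheres by deleting $o(pn^k)$ facets, one from each.
\end{proof}

\section{Proof of the second part of Theorem~\ref{thm:main}}

We use the sparse random version of Tur\'an's theorem, due to Schacht and to
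Conlon and Gowers. Here a set of $d$-simplices is regarded as a $k$-uniform
hypergraph.

\begin{thm}[\cite{Sch}; see also \cite{CG}]\label{thm:sch}
Let $Q$ be a $k$-partite $k$-uniform hypergraph in which some vertex lies in
two edges. Let $m(Q)$ be the maximum of $(e(Q')-1)/(v(Q')-k)$ over
subhypergraphs $Q'$ with more than $k$ vertices. For every $\gamma>0$ there is
$A$ such that, if $q\ge An^{-1/m(Q)}$, then a.a.s.\ every $Q$-free set of
$d$-simplices of $Y_{n,q,d}$ has at most $\gamma q\binom nk$ elements.
\end{thm}

We shall assemble a sphere from copies of one ball. Take $2k$ distinct
vertices $u,u'$, $x=(x_2,\dots,x_k)$ and $y=(y_2,\dots,y_k)$. Let $B(x,y)$ be
the boundary of the cross-polytope with antipodal pairs $\{x_j,y_j\}$, with
the facet $\tau=\{x_2,\dots,x_k\}$ removed. This is a $(k-2)$-ball with
boundary $\bo\tau$. Let $Q$ be its suspension with apexes $u$ and $u'$. It has
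$N=2^k-2$ facets. If all these facets lie in a complex $H$, we call
$(x,y,\{u,u'\})$ a \emph{brick} of $H$.

A subhypergraph of $Q$ with $k+j$ vertices has at most $2^j$ edges. Moreover
$(2^j-1)/j\le(2^k-3)/k$ for $1\le j\le k-1$. Hence $m(Q)=(N-1)/k$.

\begin{lm}\label{lm:cycle}
Let $r\ge2$, and let $(x,y^i,\{u_i,u_{i+1}\})$, $i\in\mathbb Z/r$, be bricks.
Suppose that the vertices $u_i$ and the entries of all the $y^i$ are distinct.
Then the union of the bricks is a $d$-sphere.
\end{lm}

\begin{proof}
The balls $B(x,y^i)$ meet one another exactly in $\bo\tau$. Each is
homeomorphic, relative to $\bo\tau$, to a cone $b_i*\bo\tau$ with a new apex
$b_i$. The union is therefore homeomorphic to the join of $\bo\tau$ with the
polygon $u_1,b_1,\dots,u_r,b_r$, that is, to $S^{k-3}*S^1=S^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Fix $\delta>0$. Suppose first that $w$ is a large constant, and put
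$D=w^N=n^kp^N$. Let $Y=Y_{n,p,d}$. Call $H\subseteq Y$ \emph{dense} if it has
at least $\delta p\binom nk$ simplices of dimension $d$. We show that, with
probability $1-O(D^{-1/2})-o(1)$, every dense $H$ contains a $d$-sphere.

\smallskip\noindent{\bf Claim.} {\it There is $c_0=c_0(\delta,k)>0$ such that
a.a.s.\ every dense $H$ has at least $c_0Dn^k$ bricks.}

\smallskip
We use a standard sampling argument. Apply Theorem~\ref{thm:sch} with
$\gamma=\delta/4$, and let $q=An^{-k/(N-1)}$. Then $q=o(p)$. Form $Y'$ by
keeping each $d$-simplex of $Y$ with probability $q/p$. A.a.s.\ $Y$ is such
that $Y'$ satisfies the conclusion of Theorem~\ref{thm:sch} with conditional
probability at least $3/4$.

Fix such a $Y$ and a dense $H$. With probability at least $1/2$, that
conclusion holds and $H\cap Y'$ has at least $\frac\delta2q\binom nk$
simplices of dimension $d$. Then $H\cap Y'$ contains at least
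$\frac\delta4q\binom nk$ copies of $Q$, since otherwise we could delete a
simplex from each. Taking expectations, the number of copies of $Q$ in $H$ is
at least
\[\frac\delta8\,q\binom nk\Bigl(\frac pq\Bigr)^N
=\frac\delta8\,A^{1-N}D\binom nk.\]
This proves the Claim.

\smallskip
Give $u,u'$ the \emph{role} $1$ in a brick, and give $x_j,y_j$ the role $j$.
Two distinct bricks of $Y$ form a \emph{clash} if they have the same $x$, they
share an entry of $y$, and every common vertex has the same role in both.

Suppose they share exactly $j\ge1$ entries of $y$ and $i\in\{0,1,2\}$ apexes.
Then $(i,j)\ne(2,k-1)$. Their union has $3k+1-i-j$ vertices and
$2N-i(2^j-1)$ facets. So the expected number of such clashes is
\[O\bigl(D^2\,n^{k+1-i-j}\,p^{-i(2^j-1)}\bigr).\]
For $i=0$ this is $O(D^2n^k)$. For $i\ge1$ put $t=i+j-1$, so that
$1\le t\le k-1$. Then
\[\lambda\,i(2^j-1)\le\lambda(2^t-1)\le t\lambda\,\frac{2^{k-1}-1}{k-1}
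=\frac{tk}{2(k-1)}<t,\]
and the expectation is $o(n^k)$. Hence, with probability
$1-O(D^{-1/2})-o(1)$, the Claim holds, there are at most $D^{5/2}n^k$ clashes
with no common apex, and there are $o(n^k)$ other clashes. Fix such a $Y$ and
a dense $H$.

Put $c_1=c_0(2k)^{-2k}$ and $\eta=2/(c_1D)$. For large $D$ we have
$\eta\le1/2$. Color the vertices independently, using color $1$ with
probability $\eta$ and each of the other $k-1$ colors with probability
$(1-\eta)/(k-1)$. Let $U$ be the class of color $1$. A brick \emph{survives}
if the color of each of its vertices equals its role. This has probability at
least $\eta^2(2k)^{-2k}$. Two bricks with no common apex both survive with
probability at most $\eta^4$.

Take the number of surviving bricks of $H$, subtract the number of clashes
among them, and subtract $|U|n^{k-1}$. The expectation of the result is at
least
\[\bigl(c_1D\eta^2-\eta^4D^{5/2}-\eta-o(1)\bigr)n^k
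=\bigl(1-8c_1^{-3}D^{-1/2}-o(1)\bigr)\eta n^k,\]
which is positive for large $D$. Fix a coloring for which the result is
positive, and discard one brick from each clash. More than $|U|n^{k-1}$
surviving bricks remain, so more than $|U|$ of them have the same $x$. Their
tuples $y$ are pairwise disjoint and avoid $U$. Their pairs of apexes form a
loopless multigraph on $U$ with more edges than vertices. This multigraph has
a cycle of length at least two, and Lemma~\ref{lm:cycle} gives a sphere in
$H$.

Finally, let $w(n)\to\infty$. Fix a large constant $w_0$, and keep each
$d$-simplex with probability $w_0/w(n)$. A sphere-free subcomplex with at
least $2\delta p\binom nk$ simplices of dimension $d$ becomes, with
conditional probability $1-o(1)$, a dense sphere-free subcomplex for the
parameter $w_0$. So the probability that one exists is at most
$O(w_0^{-N/2})+o(1)$. Since $w_0$ and $\delta$ are arbitrary, the proof is
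complete.
\end{proof}

\section{The Tur\'an number of an arbitrary closed manifold}\label{sect:5}

We finish with the extension of Theorem~\ref{thm:turan} to other manifolds. A
\emph{homology $d$-manifold} is a connected pure $d$-dimensional complex whose
vertex links are homology $(d-1)$-spheres.

\begin{thm}\label{thm:manifold}
Let $d\ge3$ and $b\ge0$. There are complexes on $n$ vertices with
$\Omega(n^{d+1-\lambda})$ simplices of dimension $d$ which contain no homology
$d$-manifold $M$ with $\dim H_{d-1}(M;\zz)\le b$. In particular, every closed
connected $d$-manifold $X$ satisfies
\[\ex(n,X)=\Omega\bigl(n^{\,d+1-(d+1)/(2^{d+1}-2)}\bigr).\]
\end{thm}

\begin{proof}
Let $M\subseteq K_{k,n}$ be such a homology manifold, with $f$ facets. Its
dual graph is connected, and each ridge lies in two facets. Its vertex links
are homology spheres, so they are counted by Lemma~\ref{lm:count}.

Beyond these facts, Lemmas~\ref{lm:order}, \ref{lm:trees} and \ref{lm:expose}
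use the hypothesis on $M$ only once, in the proof of \eqref{eq:regions}. Among
the cycles $\sum_uu*z_u$ constructed there, the boundaries now form a subspace
of codimension at most $b$. Thus \eqref{eq:regions} and \eqref{eq:heavy}
become
\[\rho-1\ge t-|\Lambda|-b,\qquad\sum_ux_u\le4(|\Lambda|+b).\]
There are no heavy edges when $\ell>f$, so we integrate over $[1,f]$ only. The
bound in Lemma~\ref{lm:trees} becomes $e^{4kf}f^{4b}$. After taking the square
root, both bounds in Lemma~\ref{lm:expose} acquire a factor $f^{2b}$.

This factor does not depend on $n$, so the deduction of Lemma~\ref{lm:count}
is unaffected. The number of these $M$ in $K_{k,n}$ is therefore at most
\[C^ff^{2b}\,n^{k+\lambda(f-2)}\le(4^bC)^f\,n^{k+\lambda(f-2)}.\]
The deletion argument from the proof of Theorem~\ref{thm:main}(1), with $4^bC$
in place of $C_k$, gives the first statement. Every triangulation of $X$ is a
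homology manifold with the same homology as $X$, and this gives the second.
\end{proof}

\begin{thebibliography}{KPTZ}

\bibitem[BES]{BES} W. G. Brown, P. Erd\H{o}s, V. T. S\'os, \emph{On the
existence of triangulated spheres in $3$-graphs, and related problems},
Period. Math. Hungar. 3 (1973).

\bibitem[CP]{CP} G. Chapuy, G. Perarnau, \emph{On the number of coloured
triangulations of $d$-manifolds}, arXiv:1807.01022.

\bibitem[CG]{CG} D. Conlon, W. T. Gowers, \emph{Combinatorial theorems in
sparse random sets}, Ann. of Math. 184 (2016).

\bibitem[DP]{DP} B. Durhuus, M. Pavelka, \emph{Counting triangulated
$3$-spheres, nuclei, and polyhedra}, arXiv:2611.16518.

\bibitem[GKN]{GKN} M. Goff, S. Klee, I. Novik, \emph{Balanced complexes and
complexes without large missing faces}, Ark. Mat. 49 (2011).

\bibitem[Gr]{Gr} M. Gromov, \emph{Spaces and questions}, Geom. Funct. Anal.,
Special Volume (2000).

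\bibitem[Ko]{Ko} D. N. Kozlov, \emph{The threshold function for vanishing of
the top homology group of random $d$-complexes}, Proc. Amer. Math. Soc. 138
(2010).

\bibitem[KPTZ]{KPTZ} A. Kupavskii, A. Polyanskii, I. Tomon, D. Zakharov,
\emph{The extremal number of surfaces}, Int. Math. Res. Not. (2022).

\bibitem[LEC]{LEC} A. Lempel, S. Even, I. Cederbaum, \emph{An algorithm for
planarity testing of graphs}, in: Theory of Graphs (Rome, 1966), Gordon and
Breach, 1967.

\bibitem[LNY]{LNY} J. Long, B. Narayanan, C. Yap, \emph{Simplicial homeomorphs
and trace-bounded hypergraphs}, Discrete Analysis 2022:6.

\bibitem[NP]{NP} A. Newman, M. Pavelka, \emph{A conditional lower bound for
the Tur\'an number of spheres}, arXiv:2403.05364.

\bibitem[Sa]{Sa} M. Sankar, \emph{The Tur\'an number of surfaces}, Bull. Lond.
Math. Soc. 56 (2024).

\bibitem[Sch]{Sch} M. Schacht, \emph{Extremal results for random discrete
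structures}, Ann. of Math. 184 (2016).

\bibitem[Tu]{Tu} W. T. Tutte, \emph{A census of planar triangulations}, Canad.
J. Math. 14 (1962).

\end{thebibliography}

\end{document}
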